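\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}

\title{The rate of convergence of some asymptotically chi-square distributed statistics by changes of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaunt and Reinert proved that an even function of a standardised sum of $n$ independent random vectors approaches its Gaussian limit at rate $n^{-1}$, for smooth test functions. Their proof uses two nested Stein equations and non-uniform estimates for both solutions. We give a short proof by Taylor's formula and two telescoping sums. The first is Lindeberg's, and the second reverses the signs of the summands one at a time. The resulting explicit bound is no larger than theirs. We deduce their $O(n^{-1})$ bound for Friedman's statistic, with a smaller constant, and their $O(n^{-1})$ bound for the power divergence statistics, without their restriction on the index.
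\end{abstract}

\section{Introduction}

In this paper, we give an elementary proof of the main theorem of Gaunt and Reinert \cite[Theorem 2.4]{gr}. That theorem is an explicit bound of order $n^{-1}$ on
\[
|\E h(g(\W))-\E h(g(\Z))|,
\]
where $\W$ is a standardised sum of $n$ independent random vectors, $\Z$ is normal with the same mean and covariance, $h$ is smooth, and $g$ is even with derivatives of polynomial growth. The summands may have different distributions and dependent coordinates, and the covariance may be singular. We keep this generality and lose nothing in the constants; Remark \ref{compare} makes the comparison and records some corrections needed in the printed statement. We also prove the two applications that motivated the theorem.

\subsection{Chi-square statistics for block designs}

\subsubsection{Friedman's statistic}

Let $\pi_1,\ldots,\pi_n$ be independent uniform permutations of $\{1,\ldots,r\}$, which model the rankings of $r\geq2$ equally effective treatments in $n$ trials. Friedman's statistic \cite{friedman} is
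\[
F_r=\frac{12}{r(r+1)n}\sum_{j=1}^r\bigg(\sum_{i=1}^n\Big(\pi_i(j)-\frac{r+1}{2}\Big)\bigg)^2.
\]

\subsubsection{Pearson's statistic and the power divergence family}

Let $(U_1,\ldots,U_r)$ be multinomial with $n$ trials and cell probabilities $p_1,\ldots,p_r$, where $p_*=\min_jp_j>0$. Cressie and Read \cite{cr} introduced the statistics
\[
T_\lambda=\frac{2}{\lambda(\lambda+1)}\sum_{j=1}^rU_j\bigg[\Big(\frac{U_j}{np_j}\Big)^\lambda-1\bigg],\qquad\lambda\in\R,
\]
defined by continuity at $\lambda=0,-1$ and at $U_j=0$. Pearson's statistic is $T_1$. Both $F_r$ and $T_\lambda$ have the limit law $\chi^2_{(r-1)}$, and we write $\chi^2_{(r-1)}h$ for the mean of $h$ under this law.

\subsubsection{Known rates of convergence}

Gaunt, Pickett and Reinert \cite{gpr} combined Stein's method with symmetry to obtain the rate $n^{-1}$ for Pearson's statistic and smooth test functions. Gaunt \cite{gaunt} identified evenness of $g$ as the relevant condition and treated independent coordinates. Dependent coordinates were allowed in \cite{gr}, which gave the rate $n^{-1}$ for $F_r$, and for $T_\lambda$ when $\lambda$ is a positive integer or exceeds $5$. Gaunt and Sutcliffe \cite{gs1,gs2} refined the estimates and extended the theory, again through two Stein equations. Arguments adapted to the individual statistics give the optimal order $r/n$ for $F_r$ \cite{gr2}, and explicit bounds for $T_\lambda$ with $\lambda>-1$ \cite{gauntpd}. We do not aim to recover the constants of these later works.

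The rate also has a classical explanation: the first Edgeworth correction is odd, and so integrates to zero against an even function. Expansions for smooth functions are proved in \cite{hipp,gh,barbour} and, by iterating Lindeberg's method, in \cite{bcp}, which is the closest of these works to ours in technique. We need no expansion theorem.

\subsection{Elements of the proof}

Put $f=h\circ g$. Following Lindeberg \cite{lindeberg}, we replace the summands of $\W$ by normal vectors one at a time. The errors add up to $O(n^{-1})$, apart from terms in which a third moment multiplies $\E\psi(\bS)$. Here $\psi$ is a third derivative of $f$ and $\bS$ is a partly replaced sum, and we must show that $\E\psi(\bS)=O(n^{-1/2})$. Since $\psi$ is odd,
\[
2\,\E\psi(\bS)=\E\psi(\bS)-\E\psi(-\bS).
\]
A centred vector and its negative have the same first and second moments. We can therefore pass from $\bS$ to $-\bS$ by reversing one sign at a time, at a cost of $O(n^{-3/2})$ for each sign.

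This comparison of a sum with its own negative takes the place of the second normal approximation in \cite{gr}. No Stein equation is solved, so the estimates for solutions that \cite{gr} imports from \cite{gaunt} are not needed. From those papers we borrow the function classes, a chain rule estimate and a use of Jensen's inequality, and we include the short proofs.

\subsection{Outline of the paper}

Section 2.1 contains three lemmas, from which the main result, Theorem \ref{main}, follows in Section 2.2. Section 2.3 treats functions that are close to even. Section 3 deals with the Friedman, Pearson and power divergence statistics.

\section{General bounds for the distance between $g(\W)$ and $g(\Z)$}

\subsection{Preliminary lemmas}

Let $\X_i=(X_{i1},\ldots,X_{id})^T$, $1\leq i\leq n$, be independent random vectors with mean zero, and put $\xi_i=n^{-1/2}\X_i$. Let $\eta_i$ be centred normal with the covariance of $\xi_i$, all $2n$ vectors being independent. Set
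\[
\W=\sum_{i=1}^n\xi_i,\qquad \Z=\sum_{i=1}^n\eta_i .
\]
(Our $\Z$ is written $\Sigma^{1/2}\Z$ in \cite{gr}.) Fix a dominating function
\[
P(\w)=A+\sum_{t=1}^dB_t|w_t|^{r_t},\qquad A,B_t\geq0,\quad r_t>0;
\]
a term with $r_t=0$ can be absorbed into $A$. Throughout this section we assume that $\E|X_{ij}|^{r_t+4}<\infty$ for all $i,j,t$. Write $|\x|=\sum_t|x_t|$ and, for $c=1,2,3$,
\[
P_c(\x)=A+\sum_{t=1}^d2^{r_t}B_t\big(c^{r_t}\E|W_t|^{r_t}+c^{r_t}|x_t|^{r_t}+\E|Z_t|^{r_t}\big).
\]
Our bounds involve the moments
\[
s_i=\sum_{j,k}|\E X_{ij}X_{ik}|,\qquad
\tau_i=\sum_{j,k,l}|\E X_{ij}X_{ik}X_{il}|,\qquad
\beta_i=\E\big[|\X_i|^3P_3(\xi_i)\big]
\]
through the two quantities
\[
M_1=\frac1{24n^2}\sum_{i=1}^n\E\big[(|\X_i|^4+3s_i^2)P_2(\xi_i)\big],\qquad
M_2=\frac1{72n^3}\sum_{i=1}^n\sum_{\alpha\neq i}\tau_i\beta_\alpha .
\]

The notation $|\partial^mf|\leq KP$ means that the partial derivatives of $f$ up to order $m$ exist and are locally bounded, and that each one of order $m$ is bounded in absolute value by $KP$. If $m\leq4$, then $f$ and these derivatives are $O(1+|\w|^{4+\max r_t})$, so the expectations below are finite. In proving the lemmas we may take such functions to be smooth. Indeed, convolution with an even, compactly supported mollifier preserves parity, and it preserves the bound up to a change in $A$ and the $B_t$ that vanishes as the support shrinks. Dominated convergence then gives the general case.

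By a \emph{hybrid} we mean a sum of $n$ terms whose $i$-th term is $\xi_i$, $-\xi_i$ or $\theta_i\eta_i$, with a constant $\theta_i\in[0,1]$. In particular, a term may be zero. The hybrid is \emph{unreflected} if no term $-\xi_i$ is chosen.

\begin{lemma}\label{moments}
Let $\V$ be a hybrid, $\x\in\R^d$ and $\theta\in[0,1]$. Then $\E P(\V+\theta\x)\leq P_3(\x)$. If $\V$ is unreflected, then $\E P(\V+\theta\x)\leq P_2(\x)$ and $\E P(\V)\leq P_1(\mathbf0)$.
\end{lemma}

\begin{proof}
Fix $t$, put $\rho=r_t$, and write $V_t=u-v+y$ by grouping the three kinds of term. Suppose that $\rho\geq1$. Each of $u$ and $v$ becomes $W_t$ when an independent centred variable is added. Hence $\E|u|^\rho,\E|v|^\rho\leq\E|W_t|^\rho$ by Jensen's inequality. Also $\E|y|^\rho\leq\E|Z_t|^\rho$, by comparing normal variances. If at most $c$ of $u,v,x_t$ are present, convexity gives
\[
|V_t+\theta x_t|^\rho\leq2^{\rho-1}\big\{c^{\rho-1}(|u|^\rho+|v|^\rho+|x_t|^\rho)+|y|^\rho\big\},
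\]
and we take expectations. If $\rho<1$, then $\E V_t^2\leq\E Z_t^2$ gives
\[
\E|V_t+\theta x_t|^\rho\leq(\E Z_t^2)^{\rho/2}+|x_t|^\rho\leq2^\rho\E|Z_t|^\rho+|x_t|^\rho .
\]
The last step holds because, for $N$ standard normal and $\gamma$ Euler's constant, $\E|N|^\rho\geq e^{\rho\E\log|N|}=(2e^\gamma)^{-\rho/2}\geq2^{-\rho}$. Now multiply by $B_t$ and sum over $t$.
\end{proof}

If $|\partial^mf|\leq KP$, then $|(\x\cdot\nabla)^mf|\leq K|\x|^mP$. Taylor's formula with integral remainder and Lemma \ref{moments} therefore give
\begin{equation}\label{taylor}
\bigg|\E f(\V+\x)-\sum_{k=0}^{m-1}\frac1{k!}\E(\x\cdot\nabla)^kf(\V)\bigg|\leq\frac K{m!}|\x|^mP_c(\x),
\end{equation}
with $c=3$ for every hybrid and $c=2$ for an unreflected one. The next lemma is the key step.

\begin{lemma}\label{flip}
Let $\psi$ be odd with $|\partial^3\psi|\leq KP$. Let $\bS$ be an unreflected hybrid in which $\xi_\alpha$ is chosen exactly for $\alpha\in I$. Then
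\[
|\E\psi(\bS)|\leq\frac K{6n^{3/2}}\sum_{\alpha\in I}\beta_\alpha .
\]
\end{lemma}

\begin{proof}
The normal terms are symmetric, so replacing every $\xi_\alpha$ in $\bS$ by $-\xi_\alpha$ produces a vector with the law of $-\bS$. Making these changes in turn, we obtain
\[
2\,\E\psi(\bS)=\E\psi(\bS)-\E\psi(-\bS)=\sum_{\alpha\in I}\E\big[\psi(\V_\alpha+\xi_\alpha)-\psi(\V_\alpha-\xi_\alpha)\big],
\]
where $\V_\alpha$ is a hybrid independent of $\xi_\alpha$. Condition on $\xi_\alpha$ and apply \eqref{taylor} with $m=3$ and $\x=\pm\xi_\alpha$. The terms of degrees $0$ and $2$ cancel, and those of degree $1$ have mean zero. Each of the two remainders contributes at most $K\beta_\alpha/(6n^{3/2})$.
\end{proof}

\begin{lemma}\label{swap}
Let $|\partial^4f|\leq KP$ and put $\bS_i=\sum_{\alpha<i}\xi_\alpha+\sum_{\alpha>i}\eta_\alpha$. Then
\begin{equation}\label{swapbound}
|\E f(\W)-\E f(\Z)|\leq KM_1+\frac1{6n^{3/2}}\sum_{i=1}^n\tau_i\max_{j,k,l}|\E\,\partial_j\partial_k\partial_lf(\bS_i)|.
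\end{equation}
\end{lemma}

\begin{proof}
We have $\E f(\W)-\E f(\Z)=\sum_i\E[f(\bS_i+\xi_i)-f(\bS_i+\eta_i)]$. Fix $i$ and put
\[
L=\frac1{2n}\sum_{j,k}(\E X_{ij}X_{ik})\,\partial_j\partial_k .
\]
Conditioning on $\xi_i$ and applying \eqref{taylor} with $m=4$ gives
\[
\E f(\bS_i+\xi_i)=\E f(\bS_i)+\E Lf(\bS_i)+\frac1{6n^{3/2}}\sum_{j,k,l}(\E X_{ij}X_{ik}X_{il})\,\E\,\partial_j\partial_k\partial_lf(\bS_i)+R_i,
\]
where $|R_i|\leq K\E[|\X_i|^4P_2(\xi_i)]/(24n^2)$.

Next let $\varphi(u)=\E f(\bS_i+\sqrt u\,\eta_i)$ for $u\in[0,1]$. Gaussian integration by parts, which is valid for any covariance matrix, gives $\varphi^{(k)}(u)=\E L^kf(\bS_i+\sqrt u\,\eta_i)$ for $k=1,2$. By Lemma \ref{moments}, $|\varphi''|\leq Ks_i^2P_2(\mathbf0)/(4n^2)$. Expanding $\varphi$ about $0$,
\[
\E f(\bS_i+\eta_i)=\E f(\bS_i)+\E Lf(\bS_i)+R_i',\qquad |R_i'|\leq\frac{Ks_i^2P_2(\mathbf0)}{8n^2}.
\]
Subtract the two expansions, use $P_2(\mathbf0)\leq P_2(\xi_i)$, and sum over $i$.
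\end{proof}

\subsection{The approximation theorem for polynomial $P$}

As in \cite{gaunt,gr}, we write $g\in C_P^m(\R^d)$ if, for $1\leq k\leq m$, every partial derivative of $g$ of order $k$ exists and is bounded in absolute value by $P^{k/m}$. We write $h\in C_b^m$ if $h',\ldots,h^{(m)}$ exist and are bounded on $\R$, or just on an interval containing the range of $g$. Put $h_m=\sum_{k=1}^m{m\brace k}\|h^{(k)}\|$, where $\|\cdot\|$ is the supremum norm and ${m\brace k}$ counts the partitions of $\{1,\ldots,m\}$ into $k$ blocks.

Repeated use of the chain rule gives a sum over these partitions,
\begin{equation}\label{chain}
\partial_{j_1}\cdots\partial_{j_m}(h\circ g)=\sum_\pi h^{(|\pi|)}(g)\prod_{D\in\pi}\partial_Dg,\qquad \partial_D=\prod_{\ell\in D}\partial_{j_\ell}.
\end{equation}
The block sizes add up to $m$, so each product is at most $P$ in absolute value. Thus
\begin{equation}\label{chainbound}
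|\partial^m(h\circ g)|\leq h_mP\qquad\text{for }g\in C_P^m(\R^d),\ h\in C_b^m.
\end{equation}

\begin{theorem}\label{main}
Let $\X_1,\ldots,\X_n$ be as in Section 2.1 and let $g\in C_P^4(\R^d)$.
\begin{enumerate}
\item[(i)] If $g$ is even, $g\in C_P^6(\R^d)$ and $h\in C_b^6$, then
\[
|\E h(g(\W))-\E h(g(\Z))|\leq h_4M_1+h_6M_2 .
\]
\item[(ii)] If $\E X_{ij}X_{ik}X_{il}=0$ for all $i,j,k,l$ and $h\in C_b^4$, then
\[
|\E h(g(\W))-\E h(g(\Z))|\leq h_4M_1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{chainbound}, Lemma \ref{swap} applies to $f=h\circ g$ with $K=h_4$. This proves (ii). In case (i), each $\psi=\partial_j\partial_k\partial_lf$ is odd and satisfies $|\partial^3\psi|\leq h_6P$. Lemma \ref{flip} now gives
\[
|\E f(\W)-\E f(\Z)|\leq h_4M_1+\frac{h_6}{36n^3}\sum_{i=1}^n\sum_{\alpha<i}\tau_i\beta_\alpha .
\]
Listing the summands in reverse order gives the same inequality with $\alpha>i$. The average of the two inequalities is (i).
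\end{proof}

\begin{remark}\label{compare}
\begin{enumerate}
\item After summing over the coordinate indices, the bound of \cite[Theorem 2.4]{gr} reads
\begin{align*}
M&=\frac{h_4}{24n^2}\sum_{i}\E\big[(|\X_i|^4+9s_i|\X_i|^2+3\tau_i|\X_i|)P_2(\xi_i)\big]\\
&\quad+\frac{h_6}{72n^3}\sum_{i,\alpha}\tau_i\,\E\big[(|\X_\alpha|^3+2s_\alpha|\X_\alpha|)P_3^*(\xi_\alpha)\big],
\end{align*}
where $P_3^*$ is $P_3$ with the coefficient of $\E|Z_t|^{r_t}$ raised from $2^{r_t}B_t$ to $2\cdot3^{r_t}B_t$. The second line is at least $h_6M_2$. For the first line, we omit the last estimate $P_2(\mathbf0)\leq P_2(\xi_i)$ from the proof of Lemma \ref{swap}. That lemma, and hence Theorem \ref{main}, then holds with $M_1$ replaced by the smaller quantity
\[
M_1'=\frac1{24n^2}\sum_{i=1}^n\Big(\E\big[|\X_i|^4P_2(\xi_i)\big]+3s_i^2P_2(\mathbf0)\Big).
\]
Since $s_i\leq\E|\X_i|^2$, we have $s_iP_2(\mathbf0)\leq\E[|\X_i|^2P_2(\xi_i)]$, and so
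\[
h_4M_1'+h_6M_2\leq M .
\]
This proves \cite[Theorem 2.4]{gr}. The bound of \cite[Theorem 2.5]{gr} is the first line of $M$ with $\tau_i=0$, and follows from (ii) in the same way.

\item We have corrected two misprints in writing $M$. A factor $X_{im}$ is missing from part of the printed term $3\tau_i|\X_i|$, which our comparison does not use. Also, the normal moment in $P_3^*$ is printed with exponent $r_t+1$, whereas the estimate it comes from, \cite[Lemma 2.3]{gr}, has exponent $r_t$.

\item We have stated two hypotheses that the proof in \cite{gr} uses tacitly. One is independence of the vectors $\X_i$, rather than of each coordinate separately. The other is $g\in C_P^4(\R^d)$ in (i). This follows from $g\in C_P^6(\R^d)$ when $A\geq1$, but cannot be omitted in general. To see this, take $d=1$, symmetric $\pm1$ summands, $h=\sin$ and $g(w)=\varepsilon w^4$, and let $\varepsilon\downarrow0$. The error is asymptotic to $2\varepsilon/n$. Yet $g\in C_P^6(\R)$ with $P(w)=C\varepsilon^{3/2}(1+w^{18})$, for which $M=O(\varepsilon^{3/2})$.
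\end{enumerate}
\end{remark}

\subsection{Functions $g$ that are close to even}

Evenness was used only to bound the last term of \eqref{swapbound}, so the proof tolerates a perturbation.

\begin{theorem}\label{near}
Let $g=a+\delta b$, where $a$ is even and $0\leq\delta\leq1$. Suppose that $a\in C_P^m(\R^d)$ for $m=3,4,6$, that $b\in C_P^m(\R^d)$ for $m=3,4$, and that $|b|\,|\partial^ka|^{3/k}\leq P$ for every partial derivative of order $k=1,2,3$. For $h\in C_b^6(\R)$, put $\tilde h_3=\sum_{k=1}^3{3\brace k}(8\|h^{(k)}\|+\|h^{(k+1)}\|)$. Then
\[
|\E h(g(\W))-\E h(g(\Z))|\leq(1+\delta)^4h_4M_1'+h_6M_2+\frac{\delta\tilde h_3P_1(\mathbf0)}{6n^{3/2}}\sum_{i=1}^n\tau_i .
\]
If $g\in C_P^4(\R^d)$, the factor $(1+\delta)^4$ may be omitted.
\end{theorem}

\begin{proof}
By \eqref{chain}, Lemma \ref{swap} applies to $h\circ g$ with $K=(1+\delta)^4h_4$, or with $K=h_4$ if $g\in C_P^4(\R^d)$. Now take $m=3$ in \eqref{chain} and replace $g$ by $a$, first in the product and then inside $h^{(k)}$. A term with $k$ blocks changes by at most
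\[
\big((1+\delta)^k-1\big)\|h^{(k)}\|P+\delta\|h^{(k+1)}\|P .
\]
Hence $|\partial^3(h\circ g-h\circ a)|\leq\delta\tilde h_3P$. By Lemma \ref{moments}, replacing $h\circ g$ by $h\circ a$ changes each maximum in \eqref{swapbound} by at most $\delta\tilde h_3P_1(\mathbf0)$. Since $h\circ a$ is even, we finish as in Theorem \ref{main}.
\end{proof}

With $\delta=n^{-1/2}$ this gives the rate of \cite[Theorem 2.6]{gr}, whose proof also uses the domination conditions at orders $3$ and $4$, including $g\in C_P^4(\R^d)$. Here we do not claim a smaller bound: our last term has $\E|W_t|^{r_t}+\E|Z_t|^{r_t}$ where theirs has $2\E|Z_t|^{r_t}$. The applications below do not need this theorem.

\section{Application to the Friedman, Pearson and power divergence statistics}

In this section $d=r\geq2$ and $a(\w)=\sum_jw_j^2$. If the covariance matrix of $\W$ is an orthogonal projection of rank $r-1$, then $a(\Z)\sim\chi^2_{(r-1)}$.

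\subsection{Friedman's statistic}

The following is \cite[Theorem 3.1]{gr}, where the constant is $10797$.

\begin{theorem}
For $r\geq2$, $n\geq1$ and $h\in C_b^4(\R^+)$,
\[
|\E h(F_r)-\chi^2_{(r-1)}h|\leq4225\,r^5n^{-1}h_4 .
\]
\end{theorem}

\begin{proof}
Put $X_{ij}=\sqrt{12/(r(r+1))}\,\big(\pi_i(j)-\frac{r+1}2\big)$, so that $F_r=a(\W)$. Then
\[
\sum_jX_{ij}=0,\qquad\sum_jX_{ij}^2=r-1,\qquad X_{ij}^2\leq3 .
\]
The coordinates are exchangeable, so the covariance matrix is the projection $I-r^{-1}\mathbf1\mathbf1^T$. Reversing the ranks shows that $\X_i$ and $-\X_i$ have the same law, so the third moments vanish. Theorem \ref{main}(ii) therefore applies with $P(\w)=4+16\sum_jw_j^4$.

We have $|\X_i|^2\leq r^2$, and hence $s_i\leq r^2$. Also $\sum_t\xi_{it}^4\leq3r$, $\E Z_t^4\leq3$ and
\[
\E W_t^4=n^{-1}\E X_{1t}^4+3(1-n^{-1})(\E X_{1t}^2)^2\leq3 .
\]
Thus $P_2(\xi_i)\leq4+256(48r+48r+3r)\leq25346r$, and $M_1\leq4r^4\cdot25346r/(24n)\leq4225r^5/n$.
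\end{proof}

\subsection{Pearson's statistic}

From now on $C$ denotes a constant, which may change between occurrences and depends only on $p_*$ and $\lambda$. Note that $r\leq1/p_*$.

Let $I_{ij}$ indicate that trial $i$ falls in cell $j$, and put $X_{ij}=(I_{ij}-p_j)/\sqrt{p_j}$. Then $W_j=(U_j-np_j)/\sqrt{np_j}$ and $T_1=a(\W)$. The covariance matrix is the projection $I-\mathbf v\mathbf v^T$, where $v_j=\sqrt{p_j}$. Since $|X_{ij}|\leq C$, Hoeffding's inequality shows that each moment of $|\W|$ is bounded uniformly in $n$. Theorem \ref{main}(i), with $P(\w)=8+64\sum_jw_j^6$, and the inequality $h_4\leq h_6$ give
\begin{equation}\label{pearson}
|\E h(a(\W))-\chi^2_{(r-1)}h|\leq Cn^{-1}h_6,\qquad h\in C_b^6(\R^+).
\end{equation}

\subsection{The power divergence statistics}

If $\lambda\leq-1$ and some cell is empty, then $T_\lambda$ is infinite and $h(T_\lambda)$ is undefined. In this case only, we redefine $T_\lambda$ to be $0$. For bounded $h$, any other finite choice changes $\E h(T_\lambda)$ by at most $2r\|h\|(1-p_*)^n$.

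\begin{theorem}\label{pd}
For $\lambda\in\R$, $r\geq2$, $n\geq1$ and $h\in C_b^6(\R^+)$,
\[
|\E h(T_\lambda)-\chi^2_{(r-1)}h|\leq C(\lambda,p_*)\,n^{-1}h_6 .
\]
\end{theorem}

\begin{proof}
As in \cite{gr,gauntpd}, we expand about Pearson's statistic. Since $\sum_jU_j=n$,
\[
T_\lambda=\sum_{j=1}^rnp_j\,\phi\Big(1+\frac{W_j}{\sqrt{np_j}}\Big),\qquad\text{where }\phi(1)=\phi'(1)=0,\quad\phi''(u)=2u^{\lambda-1},
\]
except where $T_\lambda$ was redefined. For $\lambda>-1$ we have $\phi(0)=2/(\lambda+1)$. Define $R$ by
\[
T_\lambda=a(\W)+n^{-1/2}b(\W)+R,\qquad b(\w)=\frac{\lambda-1}3\sum_{j=1}^r\frac{w_j^3}{\sqrt{p_j}} .
\]
We claim that
\begin{equation}\label{rem}
|R|\leq Cn^{-1}(1+|\W|)^{4+2\kappa},\qquad\kappa=|\lambda-1| .
\end{equation}
If $|W_j|\leq\frac12\sqrt{np_j}$ for every $j$, Taylor's formula for $\phi$ on $[\frac12,\frac32]$ gives $|R|\leq C|\W|^4/n$. Otherwise $n\leq C|\W|^2$. Every non-zero ratio $U_j/(np_j)$ lies in $[1/n,1/p_*]$, where $\phi''\leq Cn^\kappa$, and so $0\leq T_\lambda\leq Cn^{1+\kappa}$. Moreover $|\W|\leq C\sqrt n$, so $a(\W)+n^{-1/2}|b(\W)|\leq Cn$. Hence $n|R|\leq Cn^{2+\kappa}\leq C|\W|^{4+2\kappa}$, which proves \eqref{rem}.

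Put $\psi(\w)=b(\w)h'(a(\w))$. Expanding $h$ about $a(\W)$ and using \eqref{rem},
\begin{align*}
|\E h(T_\lambda)-\E h(a(\W))-n^{-1/2}\E\psi(\W)|
&\leq\|h'\|\,\E|R|+\tfrac12\|h''\|\,\E\big(n^{-1/2}b(\W)+R\big)^2\\
&\leq Cn^{-1}h_2 .
\end{align*}
The function $\psi$ is odd, and $|\partial^3\psi|\leq Ch_4P$ for the function $P$ of Section 3.2. Lemma \ref{flip} with $\bS=\W$ gives $|\E\psi(\W)|\leq Cn^{-1/2}h_4$. Together with \eqref{pearson}, this proves the theorem.
\end{proof}

\begin{remark}
Theorem \ref{pd} contains \cite[Theorem 3.3]{gr}, whose bound is $C(\lambda,p_1,\ldots,p_r)r^7n^{-1}(h_6+\tilde h_3)$. With the above convention for empty cells, it also gives the rate proposed in \cite[Conjecture 3.1]{gr} for every real $\lambda$. For $\lambda>-1$, where no convention is needed, this rate is due to Gaunt \cite{gauntpd}.
\end{remark}

\end{document}
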